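\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention*}{Convention}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\av}[1]{\lVert #1\rVert_{\mathrm{av}}}
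\newcommand{\gsc}[1]{\gamma_{\mathrm{sc},#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the Gaussian eigenvalue fluctuations\\ of sparse Erd\H{o}s-R\'enyi graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
He and Knowles proved that for $N^{\epsilon}\leq Np\leq N^{1/3-\epsilon}$ the nontrivial eigenvalues of the Erd\H{o}s-R\'enyi graph $\mathcal G(N,p)$ fluctuate, to leading order, by a common Gaussian dilation. We give a short proof of their theorem, for the same class of sparse matrices and with a slightly better error exponent. We show that the Stieltjes transform of the spectrum satisfies a self-consistent equation that is quadratic to all orders in $(Np)^{-1}$. The theorem then follows from two moment estimates, each of which takes a single integration by parts. The only inputs from random matrix theory are the weak local semicircle law and a rough bound on the norm.
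\end{abstract}

\section{Introduction and main results}

The Erd\H{o}s-R\'enyi graph $\mathcal G(N,p)$ has $N$ vertices, and each possible edge or loop is present independently with probability $p$. Write $\mathcal A$ for its adjacency matrix and $\lambda_1\leq\dots\leq\lambda_N$ for the eigenvalues of $A:=(p(1-p)N)^{-1/2}\mathcal A$. Here and below, quantities that are not called fixed may depend on $N$. We use $X\lesssim Y$ for $X=O(Y)$, $X\asymp Y$ for $X\lesssim Y\lesssim X$, and $X\ll Y$ for $X\lesssim N^{-\epsilon}Y$ with some fixed $\epsilon>0$.

For $Np\gg1$ the nontrivial eigenvalues $\lambda_1,\dots,\lambda_{N-1}$ follow the semicircle law on $[-2,2]$. The extreme ones have Tracy-Widom fluctuations if $Np\gg N^{2/3}$ \cite{EKYY1,EKYY2}, and in fact if $Np\gg N^{1/3}$ \cite{LS}. Huang, Landon and Yau \cite{HLY} found that for $N^{2/9}\ll Np\ll N^{1/3}$ the fluctuations are instead Gaussian, driven by the number of edges. He \cite{He} identified the same mechanism in the bulk. Finally, He and Knowles \cite{HK} treated all nontrivial eigenvalues in the whole range $1\ll Np\ll N^{1/3}$.

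The purpose of this paper is to give a short proof of the theorem of \cite{HK}. It concerns the following class of matrices, which contains the above example with $q=\sqrt{Np}$.

\begin{definition}[Sparse matrix]\label{def:sparse}
Let $1\leq q\leq\sqrt N$. Let $H$ be a real symmetric $N\times N$ matrix such that
\begin{enumerate}
\item[(i)] the entries $H_{ij}$, $i\leq j$, are independent;
\item[(ii)] $\E H_{ij}=0$, $\E H_{ij}^2=(1+O(\delta_{ij}))/N$, and $\E H_{ij}^4\asymp 1/(Nq^2)$;
\item[(iii)] $\E|H_{ij}|^k\leq C_k/(Nq^{k-2})$ for every $k\geq3$.
\end{enumerate}
Set $A:=H+f\mathbf e\mathbf e^*$ with $\mathbf e:=N^{-1/2}(1,\dots,1)^*$ and $f\geq0$.
\end{definition}

We continue to write $\lambda_1\leq\dots\leq\lambda_N$ for the eigenvalues of $A$. Let
\[
\cZ:=\frac1N\tr H^2-1\,,\qquad \Sigma:=\bigg(\frac1{N^2}\sum_{i,j}\E H_{ij}^4\bigg)^{1/2}\asymp\frac1{\sqrt N q}\,,
\]
and define $\gsc i\in[-2,2]$ by $\int_{-2}^{\gsc i}\frac1{2\pi}\sqrt{4-x^2}\,\dd x=i/N$.

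\begin{theorem}\label{thm:main}
Fix $\beta\in(0,1/6)$, and let $A$ be as in Definition \ref{def:sparse} with $q=N^\beta$. Set
\begin{equation}\label{delta}
\delta:=\tfrac15\min\{\beta,1/6-\beta\}\,.
\end{equation}
For any fixed $\epsilon,D>0$ and large enough $N$, with probability at least $1-N^{-D}$,
\[
\Big|\lambda_i-\E\lambda_i-\frac{\gsc i}{2}\cZ\Big|\leq N^{\epsilon-\delta}\Sigma\qquad\text{for all }1\leq i\leq N-1\,.
\]
\end{theorem}

This implies \cite[Theorem 1.2]{HK}, which is the same statement with $\frac1{10}$ in place of $\frac15$. Since $\cZ/(\sqrt2\Sigma)$ is asymptotically standard normal, the nontrivial eigenvalues away from $0$ are asymptotically Gaussian and perfectly correlated.

The method of \cite{HK} was developed further by Lee \cite{Lee} and by Huang and Yau \cite{HY}. For entries with common cumulants, they add a hierarchy of random corrections to the self-consistent equation and obtain optimal rigidity and, in \cite{HY}, Tracy-Widom fluctuations around a random edge. These results are finer than Theorem \ref{thm:main}, and we do not recover them. The recent Bernoulli flow of Henheik and Knowles \cite{HeKn} is a different route to local laws for $\mathcal G(N,p)$, which so far covers the bulk.

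Let us indicate what makes our proof short. The works \cite{HLY,HK,Lee,HY} estimate a self-consistent polynomial of high degree at a random spectral parameter. In \cite{HK,Lee,HY} the terms produced by its high moments are themselves expanded recursively. Here the equation is quadratic, so it is solved by a square root. There is only one recursion, which is algebraic and takes place before any expectation is taken. All moments are computed at deterministic spectral parameters, and no term in them is expanded again. No bootstrap is needed.

Section \ref{sec:pre} collects the tools and states the quadratic equation. Section \ref{sec:outline} describes the strategy and the ideas borrowed from earlier work. In Section \ref{sec:main} we deduce Theorem \ref{thm:main} from two propositions. The quadratic equation is constructed in Section \ref{sec:poly}, and the two propositions are proved in Sections \ref{sec:P} and \ref{sec:edge}.

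\section{Preliminaries}\label{sec:pre}

From now on $\beta$ and $\delta$ are as in Theorem \ref{thm:main}, and $N$ is large. The accuracy we aim for is
\begin{equation}\label{eta0}
\eta_0:=N^{-1/2-\beta-\delta}\asymp N^{-\delta}\Sigma\,,\qquad\text{which satisfies}\qquad \eta_0\geq N^{-2/3+4\delta}\,.
\end{equation}

\begin{definition}[Stochastic domination]
An event has \emph{very high probability} if, for each fixed $D$, its probability is at least $1-N^{-D}$ for large $N$. We write $X\prec Y$ or $X=O_\prec(Y)$ if, for each fixed $\epsilon>0$, we have $|X|\leq N^\epsilon Y$ with very high probability. All such bounds are uniform in matrix indices and spectral parameters.
\end{definition}

We use two standard facts without comment. First, if $X\prec Y$ and $\E|X|^2\leq N^{O(1)}$, then $\E|X|\prec\E Y+N^{-D}$ for any fixed $D$. Second, suppose that $X(z)\prec Y(z)$ on a bounded set, that both sides are $N^{O(1)}$-Lipschitz, and that $Y\geq N^{-O(1)}$. Then a union bound over a net shows that the bound holds \emph{simultaneously} for all $z$, so that it may be used at a random $z$.

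The inequalities of Markov and Rosenthal give
\begin{equation}\label{basic}
H_{ij}\prec q^{-1}\,,\qquad \cZ\prec\Sigma\,.
\end{equation}
Moreover, $\E\cZ=O(1/N)$, and the cumulants of the entries satisfy $\cC_{k+1}(H_{ij})=O(N^{-1}q^{1-k})$ for fixed $k\geq1$.

\subsection{The Green's function}

Let $\mu_1\leq\dots\leq\mu_N$ be the eigenvalues of $H$ and $\mathbf u_1,\dots,\mathbf u_N$ its orthonormal eigenvectors. Define
\[
G(z):=(H-z)^{-1}\,,\qquad g(z):=\frac1N\tr G(z)\,,\qquad \bS:=\{z=E+\ii\eta:|E|\leq5,\ N^{-2/3}\leq\eta\leq3\}\,.
\]
The following is the only result on random matrices that we quote. See \cite[Theorem 2.8, Remark 2.18 and Lemma 4.4]{EKYY1}.

\begin{proposition}[Erd\H{o}s, Knowles, Yau, Yin]\label{prop:input}
We have $\|H\|\leq5/2$ with very high probability, and $\mathbf u_\alpha(i)^2\prec1/N$. For $z\in\bS$,
\[
G_{ij}\prec1\,,\qquad G_{ij}-\delta_{ij}g\prec\frac1q+\frac1{\sqrt{N\eta}}\leq\frac2q\,.
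\]
\end{proposition}

\begin{remark}
In \cite{EKYY1} it is assumed that $C_k=C^k$ and $\E H_{ii}^2=1/N$. As in \cite{He,HK}, we use the result without these normalizations. The first is arranged by truncating the entries at $N^\epsilon/q$, restoring their means and variances, and replacing $q$ by $N^{-\epsilon}q$. With very high probability this changes $H$ by $O(N^{-D})$. As for the second, the bounds on $G$ and $\mathbf u_\alpha$ need only the weak local law \cite[Theorem 3.1, Lemmas 3.13 and 3.14]{EKYY1}. In its proof $H_{ii}$ appears only as an additive term in Schur's formula for $1/G_{ii}$, where it is bounded as in \eqref{basic}. Finally, the diagonal changes $\|H\|$ by only $O_\prec(1/q)$.
\end{remark}

Let $\partial_{ij}$ be the derivative in the variable $H_{ij}=H_{ji}$, so that
\begin{equation}\label{diff}
\partial_{ij}G_{xy}=-(G_{xi}G_{jy}+G_{xj}G_{iy})/(1+\delta_{ij})\,.
\end{equation}
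For a function $W$ and an array $F=(F_{ij})_{i,j=1}^N$ of functions of $H$, we write $\partial^rW$ and $\partial^uF$ for the arrays $(\partial_{ij}^rW)$ and $(\partial_{ij}^uF_{ij})$. Set
\[
\av F:=\bigg(\frac1{N^2}\sum_{i,j}|F_{ij}|^2\bigg)^{1/2}\,,\qquad \Gamma:=\frac{\im g+\eta}{N\eta}\,.
\]
For $z\in\bS$ we have $1/N\leq\Gamma\prec1$ and, for fixed $r\geq1$,
\begin{equation}\label{apriori}
\im G_{ij}\prec\im g\,,\qquad \frac1N\sum_k|G_{ik}|^2\prec\Gamma\,,\qquad \partial_{ij}^rg\prec\Gamma\,,\qquad \av{\partial g}\leq\frac{2\sqrt\Gamma}{N\eta}\,.
\end{equation}
The first bound follows from the spectral decomposition and $\mathbf u_\alpha(i)^2\prec1/N$. The second follows from the first and the Ward identity $\sum_k|G_{ik}|^2=\im G_{ii}/\eta$. For the third, each term of $\partial_{ij}^rg$ is a sum $N^{-1}\sum_kG_{kx}G_{yk}$ times $r-1$ entries of $G$. For the fourth, use $|\partial_{ij}g|\leq2|(G^2)_{ij}|/N$ and $\tr|G|^4\leq N\eta^{-3}\im g$.

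\subsection{Integration by parts}

Let $\ell:=\lceil1/\beta\rceil$, so that $q^{-\ell}\leq1/N$. Define
\[
\cD_{ij}\varphi:=H_{ij}\varphi-\sum_{k=1}^{\ell}\frac{\cC_{k+1}(H_{ij})}{k!}\,\partial_{ij}^k\varphi\,,\qquad \dv F:=\frac1N\sum_{i,j}\cD_{ij}F_{ij}\,.
\]
The next notion serves only to discard Taylor remainders. For $\tau\in[0,1]$ let $H^{ij,\tau}$ be the matrix $H$ with the entry $H_{ij}=H_{ji}$ multiplied by $\tau$. We call a smooth function $\varphi$ of $H$ \emph{tame} if there is a fixed $C$ with the following property. For each fixed $r\geq0$, the function $\partial_{ij}^r\varphi$ is bounded by a polynomial in $N$ and $\tr H^2$, and $\sup_\tau|(\partial_{ij}^r\varphi)(H^{ij,\tau})|\prec N^C$.

By the resolvent identity, \eqref{basic} and $G_{xy}\prec1$, the entries of the Green's function of $H^{ij,\tau}$ are $O_\prec(1)$, simultaneously in $\tau$. By the Ward identity, so is $N\eta\,(\partial_{ij}^rg)(H^{ij,\tau})$ for $r\geq1$. Hence the entries of $H$, $G$ and $\overline G$ are tame, and so is $\psi(N\eta\im g)$ if $\psi$ and each of its derivatives are bounded. Polynomials of bounded degree in these quantities, with coefficients of size $N^{O(1)}$, are tame as well. This covers every function used below.

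\begin{lemma}\label{lem:ibp}
Let $W$ and $F_{ij}$ be tame, and suppose that $\partial_{ij}^uF_{ij}\prec1$ for each fixed $u\geq0$. For any fixed $D$ there is a fixed $K$ such that
\[
\E[W\dv F]\prec\sum_{r=1}^K\sum_{u=0}^Kq^{1-r-u}\,\E\big[\av{\partial^rW}\av{\partial^uF}\big]+\frac{\E|W|}N+N^{-D}\,.
\]
\end{lemma}

\begin{proof}
Let $K\geq\ell$ and $\varphi:=WF_{ij}$. Define $\mathcal R_{ij}$ by the cumulant expansion
\[
\E[H_{ij}\varphi]=\sum_{k=1}^K\frac{\cC_{k+1}(H_{ij})}{k!}\,\E\,\partial_{ij}^k\varphi+\mathcal R_{ij}\,.
\]
By the moment-cumulant relation, such a remainder vanishes on polynomials of degree at most $K$ in $H_{ij}$. Subtracting from $\varphi$ its Taylor polynomial at $H_{ij}=0$, and using $\cC_{k+1}(H_{ij})=O(q^{-k-1})$, we get
\[
|\mathcal R_{ij}|\lesssim\E\Big[(|H_{ij}|+q^{-1})^{K+2}\sup_\tau|(\partial_{ij}^{K+1}\varphi)(H^{ij,\tau})|\Big]\prec N^Cq^{-K}\,.
\]
This is at most $N^{-D-1}$ for large $K$. Now expand $\partial_{ij}^k(WF_{ij})$ by the Leibniz rule and apply $N^{-1}\sum_{i,j}$. The terms with no derivative on $W$ and $k\leq\ell$ are exactly those subtracted in $\cD_{ij}$. Those with no derivative on $W$ and $k>\ell$ contribute $O_\prec(q^{-\ell}\E|W|+N^{-D})$. The others have $k=r+u$ with $r\geq1$, and we bound them by the Cauchy-Schwarz inequality in $(i,j)$.
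\end{proof}

\subsection{The quadratic equation}

The following lemma is proved in Section \ref{sec:poly}.

\begin{lemma}\label{lem:quad}
There are deterministic real polynomials $a$ and $V$ of bounded degree, such that $a(z)-z/2$ and $V(z)-(z^2/4-1)$ have coefficients $O(1/q)$ and the following holds. For $z\in\bS$, the quantity $s:=g+a(z)$ satisfies
\begin{equation}\label{quad}
s^2-V(z)=\dv F+O_\prec(\Gamma)\,.
\end{equation}
Here $F$ is an array of tame functions such that, for each fixed $u\geq0$,
\begin{equation}\label{F}
\partial_{ij}^uF_{ij}\prec1\,,\qquad \im\partial_{ij}^uF_{ij}\prec\im g+\eta\,,\qquad \av F\prec\sqrt\Gamma\,,\qquad \partial_{ij}F_{ij}+g^2\prec q^{-1}\,.
\end{equation}
\end{lemma}

Since $a$ is real and close to $z/2$, we have $\im a(z)=(1/2+O(1/q))\eta$ on $\bS$. Therefore
\begin{equation}\label{ims}
\im s\geq\im g\,,\qquad \Gamma\asymp\frac{\im s}{N\eta}\,.
\end{equation}
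The polynomial $V$ has real zeros $L=2+O(1/q)$ and $L_-=-2+O(1/q)$. Dividing by the corresponding linear factors gives
\begin{equation}\label{V}
V(z)=\tfrac14(z-L_-)(z-L)R(z)\,,
\end{equation}
where $R-1$ is a real polynomial with coefficients $O(1/q)$. In particular, $|V(z)|\gtrsim\eta$ on $\bS$.

\section{Outline of the proof}\label{sec:outline}

We show that the eigenvalues of $H/\sqrt{1+\cZ}$ are within $O_\prec(\eta_0)$ of deterministic locations. This reading of the theorem is suggested in \cite[Remark 1.5]{HK}. As in the earlier works, we estimate high moments of a self-consistent equation by the cumulant expansion, a method that goes back to \cite{KKP,HK17,LS}. There are three steps.

\begin{enumerate}
\item \emph{The equation.} The polynomials of \cite{LS,HLY,HK} have the form $1+zg+g^2+cq^{-2}g^4+\cdots$. They arise from replacing $G_{xy}$ by $\delta_{xy}g$ again and again, and our version of this step is adapted from \cite[Lemma 10.1]{HK}. We observe that the same computation also lets us replace $g^2$ by $-1-zg$, so the degree in $g$ never has to exceed two. The result resembles the loop equation of a $\beta$-ensemble, and as in that setting (compare \cite{BMP}) the sign of the imaginary part selects the root. We record all errors in the term $\dv F$. Thus \eqref{quad} holds with very high probability, and can be tested against any weight $W$ without repeating the expansion.

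\item \emph{The local law.} Following \cite{HLY}, we add $\cZ g^2$ to the equation. This amounts to adding $g^2H_{ij}$ to $F_{ij}$, which cancels the leading term of $\partial_{ij}F_{ij}$ by \eqref{F}. One application of Lemma \ref{lem:ibp} then gives a bound in the spirit of \cite[Theorem 2.1]{HLY} and \cite[Proposition 9.1]{HK}. We need it only for $\eta\gtrsim\eta_0$.

\item \emph{The largest eigenvalue.} To detect a single outlier one has to work at a scale $\eta\ll\eta_0$. We take from \cite{HK} the idea that the imaginary part of the equation obeys a better bound, and essentially also the choice of $\eta$. In \cite{HK} this idea requires a prior estimate of $g$ at the small scale, and that estimate is the main work there. We avoid it. By the intermediate value theorem there is an energy $E_*\geq\mu_N$ with $\im s(E_*+\ii\eta)=1/(N\eta)$. At this point the imaginary part of \eqref{quad} forces $\re s$ to be small too. Since $|g'|\leq\im g/\eta$, the smallness of $s$ persists up to height $\eta_0$. There the second step applies and shows that $V$ is small, so $E_*$ is close to the edge.
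\end{enumerate}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $t:=\sqrt{1+\cZ}$. Whenever $t$ appears we work on the event $|\cZ|\leq1/100$, which has very high probability. The matrix $H/t$ has eigenvalues $\wh\mu_i:=\mu_i/t$. Let $\nu$ be their empirical measure, whose Stieltjes transform is $\wh g(z):=t\,g(tz)$. Define
\[
\wh s(z):=\wh g(z)+a(z)\,,\qquad \wh\bS:=\{E+\ii\eta:|E|\leq4,\ \eta_0\leq\eta\leq2\}\,.
\]
The following two results are proved in Sections \ref{sec:P} and \ref{sec:edge}.

\begin{proposition}\label{prop:local}
Simultaneously for all $z\in\wh\bS$, we have $\wh s(z)^2-V(z)\prec\eta_0\sqrt{|V(z)|/\eta}$.
\end{proposition}

\begin{proposition}\label{prop:edge}
We have $(\wh\mu_N-L)_+\prec\eta_0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: solving the equation.} On the rectangle $-1\leq E\leq L$, $0\leq\eta\leq2$, let
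\[
s_0(z):=\tfrac12\sqrt{z-L_-}\,\sqrt{z-L}\,\sqrt{R(z)}\,,
\]
with principal branches, extended to the real axis from above. Then $s_0^2=V$, and the argument of $s_0$ lies in $[\pi/4-o(1),3\pi/4+o(1)]$. Hence $\im s_0\asymp|V|^{1/2}\asymp|z-L|^{1/2}$. As $\im\wh s>0$, we have $|\wh s+s_0|\geq\im s_0$. Proposition \ref{prop:local} therefore yields
\begin{equation}\label{locallaw}
\wh s-s_0\prec\eta_0/\sqrt\eta\qquad\text{simultaneously for }-1\leq E\leq L\,,\ \eta_0\leq\eta\leq2\,.
\end{equation}

\emph{Step 2: counting eigenvalues.} For $x,E\in[-1,L]$ put
\[
\varrho(x):=\frac1\pi\im s_0(x)=\frac1\pi\sqrt{-V(x)}\asymp\sqrt{L-x}\,,\qquad \cN(E):=\int_E^L\varrho(x)\,\dd x\,.
\]
We claim that, simultaneously for $-1\leq E\leq L-2\eta_0$,
\begin{equation}\label{count}
\nu((E,\infty))-\cN(E)\prec\eta_0\sqrt\kappa\,,\qquad \kappa:=L-E\,.
\end{equation}
Let $z_1:=E+\ii\eta_0$ and $z_2:=L+\ii\eta_0$. We use Pleijel's formula \cite{Pl},
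\[
\pi\nu((E,L])=\im\int_{z_1}^{z_2}\wh g(z)\,\dd z+\eta_0\re\big(\wh g(z_1)-\wh g(z_2)\big)+O\big(\eta_0\im\wh g(z_1)+\eta_0\im\wh g(z_2)\big)\,.
\]
To verify it, insert $\phi=\arg(z_k-\mu)$ into the elementary estimate $\pi\mathbf 1_{\phi>\pi/2}=\phi-\sin\phi\cos\phi+O(\sin^2\phi)$. Note that $\eta_0/(\mu-z_k)=-\sin\phi\cos\phi+\ii\sin^2\phi$, subtract the cases $k=1,2$, and integrate against $\nu(\dd\mu)$.

Replacing $\wh g$ by $\wh s$ in the formula costs $O(\eta_0\kappa)$. By \eqref{locallaw} we have $\wh s(z_k)\prec\sqrt\kappa$, so the boundary terms are $O_\prec(\eta_0\sqrt\kappa)$. For the integral we go vertically from $z_1$ to height $\kappa/2$, then horizontally, and then down to $z_2$. By \eqref{locallaw}, replacing $\wh s$ by $s_0$ along this path costs $O_\prec(\eta_0\sqrt\kappa)$. Cauchy's theorem gives $\im\int_{z_1}^{z_2}s_0\,\dd z=\pi\cN(E)+O(\eta_0\sqrt\kappa)$.

It remains to count the eigenvalues above $L$. Fix a small $\epsilon>0$ and let $d:=N^\epsilon\eta_0$. By Proposition \ref{prop:edge} and \eqref{locallaw}, with very high probability,
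\[
\nu((L,\infty))=\nu((L,L+d])\leq2d\im\wh s(L+\ii d)\lesssim d^{3/2}\,.
\]
Thus $\nu((L,\infty))\prec\eta_0^{3/2}$, and \eqref{count} follows.

\emph{Step 3: rigidity.} For $N/2\leq i\leq N$ define $\gamma_i$ by $\cN(\gamma_i)=1-i/N$. The density $\varrho$ differs from the semicircle density by $O(q^{-1/2})$, and the quantile function of the semicircle law is $\frac23$-H\"older. Hence $\gamma_i\in[-1/2,L]$ is well defined, and
\begin{equation}\label{gamma}
\gamma_i=\gsc i+O(q^{-1/3})\,.
\end{equation}
Suppose that $E=\gamma_i\pm d$ satisfies $E\leq L-2\eta_0$. Then $|\cN(E)-\cN(\gamma_i)|\gtrsim d\sqrt{L-E}$, which with very high probability exceeds the error in \eqref{count}. With the minus sign, this shows that more than $N-i$ eigenvalues exceed $E$, so $\wh\mu_i>\gamma_i-d$. With the plus sign it shows that $\wh\mu_i\leq\gamma_i+d$. In the remaining case $\gamma_i+d>L-2\eta_0$, Proposition \ref{prop:edge} gives $\wh\mu_i\leq\gamma_i+3d$. We conclude that $\wh\mu_i-\gamma_i\prec\eta_0$.

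\emph{Step 4: conclusion.} By interlacing, $\mu_i\leq\lambda_i\leq\mu_{i+1}$ for $1\leq i\leq N-1$. Let $i\geq N/2$. Since $\gamma_{i+1}-\gamma_i\lesssim N^{-2/3}\leq\eta_0$, Step 3 gives $\lambda_i=t\gamma_i+O_\prec(\eta_0)$. We have $t=1+\cZ/2+O_\prec(\Sigma^2)$ and $\Sigma^2+q^{-1/3}\Sigma\lesssim\eta_0$. So \eqref{gamma} implies
\begin{equation}\label{final}
\lambda_i=\gamma_i+\frac{\gsc i}2\cZ+O_\prec(\eta_0)\,.
\end{equation}
For $i<N/2$ we apply the same argument to $-H$. Indeed, $-\lambda_i$ lies between its eigenvalues of index $N-i$ and $N-i+1$, and $\gsc{N-i}=-\gsc i$. This gives \eqref{final} with some deterministic $\gamma_i$. Finally, $\lambda_i^2\leq\tr H^2$, so we may take expectations in \eqref{final} and find $\E\lambda_i=\gamma_i+O_\prec(\eta_0)$. A union bound over $i$ completes the proof.
\end{proof}

\section{Averaged polynomials and the construction of $a$ and $V$}\label{sec:poly}

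\begin{convention*}
In this section $z\in\bS$ is deterministic.
\end{convention*}

\begin{definition}
An \emph{averaged monomial} is an expression
\begin{equation}\label{T}
T=\frac{z^n}{N^m}\sum_{i_1,\dots,i_m}c_{i_1\dots i_m}\,G_{x_1y_1}G_{x_2y_2}\cdots G_{x_\sigma y_\sigma}\,.
\end{equation}
Here $n,m,\sigma\geq0$ are fixed, and each $x_l$ and $y_l$ is one of the symbols $i_1,\dots,i_m$. The coefficients $c$ are real, deterministic, uniformly bounded and independent of $z$. If $\sigma\geq1$ we associate with $T$ the array
\[
F[T]_{ik}:=\frac{z^n}{N^{m-1}}\sum_{i_1,\dots,i_m}c_{i_1\dots i_m}\,\delta_{ix_1}\,G_{ky_1}G_{x_2y_2}\cdots G_{x_\sigma y_\sigma}\,.
\]
Let $\cT$ and $\cF$ consist of the sums of a bounded number of averaged monomials and of such arrays, respectively. We write $X\equiv X'$ if
\[
X-X'=\dv F+q^{-1}T+O_\prec(\Gamma)\qquad\text{for some }F\in\cF\text{ and }T\in\cT\,.
\]
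\end{definition}

Inserting a factor $g$ into \eqref{T} gives an averaged monomial with one more index, and a factor $\delta_{x_ly_l}$ can be absorbed into $c$. Every $T\in\cT$ is $O_\prec(1)$.

Every $F\in\cF$ is tame and satisfies the first three bounds of \eqref{F}. Indeed, by \eqref{diff}, $\partial_{ik}^uF_{ik}$ is an average of products of $z$ and entries of $G$, with bounded real coefficients. Each factor is $O_\prec(1)$ and has imaginary part $O_\prec(\im g+\eta)$. This gives the first two bounds. The third comes from the factor $G_{ky_1}$, Jensen's inequality and \eqref{apriori}.

\begin{lemma}\label{lem:reduce}
For each $T\in\cT$ there are deterministic real polynomials $b$ and $e$, with bounded degrees and coefficients, such that $T\equiv b(z)g+e(z)$.
\end{lemma}

\begin{proof}
Write a monomial \eqref{T} with $\sigma\geq1$ as $T=\langle G_{xy}M\rangle$. Here $(x,y)=(x_1,y_1)$, $M$ is the product of the other entries of $G$, and $\langle\,\cdot\,\rangle$ stands for $z^nN^{-m}\sum c\,(\,\cdot\,)$. From $I+zG=HG$ we get
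\[
(\delta_{xy}+zG_{xy})M=\sum_k\cD_{xk}(G_{ky}M)+\sum_{r=1}^\ell\sum_k\frac{\cC_{r+1}(H_{xk})}{r!}\,\partial_{xk}^r(G_{ky}M)\,.
\]
Apply $\langle\,\cdot\,\rangle$. The first sum becomes $\dv F[T]$. The terms with $r\geq2$ lie in $q^{-1}\cT$, with $k$ as a new index, because $Nq\,\cC_{r+1}(H_{xk})$ is bounded.

For $r=1$ we use \eqref{diff}. We may replace $\cC_2(H_{xk})/(1+\delta_{xk})$ by $1/N$, at a cost $O_\prec(1/N)$ coming from $k=x$. One of the resulting terms is $-N^{-1}\sum_kG_{kk}G_{xy}M=-gG_{xy}M$. Each of the others contains a sum $N^{-1}\sum_kG_{ky}G_{kv}$ with $v\in\{i_1,\dots,i_m\}$, and is $O_\prec(\Gamma)$ by \eqref{apriori}. Hence, for some $T'\in\cT$,
\begin{equation}\label{relation}
\big\langle(\delta_{xy}+(z+g)G_{xy})M\big\rangle=\dv F[T]+q^{-1}T'+O_\prec(\Gamma)\equiv0\,.
\end{equation}

We draw two consequences. First, for any monomial $T$, apply \eqref{relation} to $gT=N^{-1}\sum_jG_{jj}T$, with $G_{jj}$ as its first factor. This gives
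\begin{equation}\label{rule1}
(1+zg+g^2)\,T\equiv0\qquad\text{for all }T\in\cT\,.
\end{equation}
Second, we have the identity
\[
G_{xy}-\delta_{xy}g=(1+zg+g^2)G_{xy}-\big(\delta_{xy}+(z+g)G_{xy}\big)g\,.
\]
Combining it with \eqref{rule1}, and with \eqref{relation} for $gM$ in place of $M$, we get
\begin{equation}\label{rule2}
\langle G_{xy}M\rangle\equiv\langle\delta_{xy}\,gM\rangle\,.
\end{equation}
Applying \eqref{rule2} to the $\sigma$ factors of \eqref{T} in turn gives $T\equiv c\,z^ng^\sigma$, for a bounded real number $c$. Now divide $g^\sigma$ by $g^2+zg+1$, as polynomials in $g$, and use \eqref{rule1}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:quad}]
For $T=g$ we have $F[T]=G$, and \eqref{relation} reads
\[
1+zg+g^2=\dv G+q^{-1}T_1+O_\prec(\Gamma)\,,\qquad T_1\in\cT\,.
\]
For $j=1,\dots,\ell$, Lemma \ref{lem:reduce} provides $F_j\in\cF$ and $T_{j+1}\in\cT$ with
\[
T_j=b_j(z)g+e_j(z)+\dv F_j+q^{-1}T_{j+1}+O_\prec(\Gamma)\,.
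\]
Since $q^{-\ell-1}T_{\ell+1}\prec1/N\leq\Gamma$, we obtain \eqref{quad} with
\[
a:=\frac z2-\frac12\sum_{j=1}^\ell q^{-j}b_j\,,\qquad V:=a^2-1+\sum_{j=1}^\ell q^{-j}e_j\,,\qquad F:=G+\sum_{j=1}^\ell q^{-j}F_j\,.
\]
As $F\in\cF$, only the last bound of \eqref{F} remains. It follows from Proposition \ref{prop:input}, which shows that $\partial_{ij}G_{ij}=-(G_{ii}G_{jj}+G_{ij}^2)/(1+\delta_{ij})=-g^2+O_\prec(1/q)$.
\end{proof}

\section{Proof of Proposition \ref{prop:local}}\label{sec:P}

\begin{convention*}
Until the end of the proof of Lemma \ref{lem:P}, $z\in\bS$ is deterministic and $\eta\geq\eta_0/2$.
\end{convention*}

Let $P:=s^2-V+\cZ g^2$, and introduce the deterministic parameters
\[
\chi:=N^{-3\delta}\,,\qquad \omega:=\sqrt{|V|+\Sigma}\,,\qquad B:=\frac{\omega^2}{N\eta}\,,\qquad \cE:=\frac{\sqrt{\chi B}}q\,.
\]
Note that $\eta+\Sigma\lesssim\omega^2\lesssim1$. By \eqref{delta}, we have $N\eta/q^2\gtrsim N^{1/2-3\beta-\delta}\geq N^{6\delta}$ and $N\eta\omega\gtrsim N^{1/4-3\beta/2-\delta}\geq N^{6\delta}$. Therefore
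\begin{equation}\label{small}
\frac1q+\frac q{\sqrt{N\eta}}+\frac1{\sqrt{N\eta\omega}}\lesssim\chi\,.
\end{equation}
Together with $\cE^2/\omega^4\asymp\chi\Sigma^2/(\eta\omega^2)\lesssim\chi N^\delta\leq1$, this gives
\begin{equation}\label{chain}
\frac1N\lesssim B\lesssim\frac\omega{N\eta}\lesssim\cE\lesssim\omega^2\,.
\end{equation}

\begin{lemma}\label{lem:P}
We have $P\prec\cE$.
\end{lemma}

\begin{proof}
Fix $n\geq1$, and set $X:=P/\cE$, $\xi:=1+|X|$ and $W:=X^{n-1}\overline X{}^n$. By the definition of $P$ and \eqref{chain}, we have $|s|^2\prec\omega^2+|P|\lesssim\xi\omega^2$. With \eqref{ims} this gives
\begin{equation}\label{sGamma}
s\prec\xi^{1/2}\omega\,,\qquad \Gamma\prec\xi^{1/2}\frac\omega{N\eta}\lesssim\xi^{1/2}\cE\,.
\end{equation}

\emph{Step 1: the array.} All derivatives of $g$ are $O_\prec(\Gamma)$, so
\[
\cD_{ij}(g^2H_{ij})=g^2(H_{ij}^2-\E H_{ij}^2)+O_\prec(\Gamma/N)\,.
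\]
Hence $\dv(g^2H)=\cZ g^2+O_\prec(\Gamma)$, and \eqref{quad} becomes
\begin{equation}\label{Pdiv}
P=\dv\wt F+O_\prec(\Gamma)\,,\qquad \wt F:=F+g^2H\,.
\end{equation}
We have $\av H^2=(1+\cZ)/N\prec\Gamma$. Thus \eqref{F} gives $\av{\wt F}\prec\sqrt\Gamma$, $\partial_{ij}\wt F_{ij}\prec1/q$, and $\partial_{ij}^u\wt F_{ij}\prec1$ for all fixed $u$. Consequently,
\begin{equation}\label{boundF}
q^{-u}\av{\partial^u\wt F}\prec\xi^{1/2}\times\begin{cases}\sqrt{\omega/(N\eta)}&\text{if }u=0\,,\\ q^{-2}&\text{if }u\geq1\,.\end{cases}
\end{equation}

\emph{Step 2: the weight.} We have $|\partial_{ij}\cZ|\leq4|H_{ij}|/N$, $|\partial_{ij}^2\cZ|\leq4/N$ and $\partial_{ij}^3\cZ=0$. By \eqref{apriori}, \eqref{chain} and \eqref{sGamma}, for fixed $r\geq1$,
\begin{align*}
\partial_{ij}^rP&\prec(|s|+\Gamma+\Sigma)\Gamma+\frac1N\prec\xi B\,,\\
\av{\partial P}&\prec\Big(\frac{|s|+\Sigma}{N\eta}+\frac1N\Big)\sqrt\Gamma\prec\xi\Big(\frac\omega{N\eta}\Big)^{3/2}=\frac{\xi B}{\sqrt{N\eta\omega}}\,.
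\end{align*}
Since $B\lesssim\cE$, the Leibniz rule yields
\begin{equation}\label{boundW}
q^{1-r}\av{\partial^rW}\prec\xi^{2n-1}\frac B\cE\times\begin{cases}1/\sqrt{N\eta\omega}&\text{if }r=1\,,\\ q^{-1}&\text{if }r\geq2\,.\end{cases}
\end{equation}

\emph{Step 3: integration by parts.} The four products of the cases in \eqref{boundF} and \eqref{boundW} are
\[
\frac1{N\eta}\,,\qquad \frac1{q^2\sqrt{N\eta\omega}}\,,\qquad \frac{\sqrt\omega}{q\sqrt{N\eta}}\,,\qquad \frac1{q^3}\,.
\]
By \eqref{small}, each is $O(\chi/q^2)=O(\cE^2/B)$. Hence \eqref{Pdiv}, Lemma \ref{lem:ibp} and \eqref{sGamma} give
\[
\cE\,\E|X|^{2n}=\E[WP]\prec\cE\,\E\xi^{2n-1/2}\,.
\]
Thus $\E\xi^{2n}\prec(\E\xi^{2n})^{1-1/(4n)}$, which means that $\E\xi^{2n}\prec1$. As $n$ is arbitrary, Markov's inequality gives $X\prec1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Lemma \ref{lem:P} and the bound $g\prec1$ hold simultaneously in the spectral parameter. We may therefore use them at $tz$ for all $z\in\wh\bS$. We have
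\[
(x+a(z))^2-V(z)=1+zx+x^2+q^{-1}Q(z,x)
\]
for a polynomial $Q$ with bounded degree and coefficients. Evaluating this at $(z,t\,g(tz))$ and at $(tz,g(tz))$, and using $t^2=1+\cZ$, we find
\[
\wh s(z)^2-V(z)=P(tz)+O_\prec(\Sigma/q)\,.
\]
Recall that $|V(z)|\gtrsim\eta\geq\eta_0$. Hence $\Sigma/q\lesssim\eta_0\lesssim\eta_0\sqrt{|V(z)|/\eta}$, and $\omega(tz)^2\prec|V(z)|+\Sigma\lesssim N^\delta|V(z)|$. The last bound gives $\cE(tz)^2\prec N^{-2\delta}\Sigma^2|V(z)|/\eta\asymp\eta_0^2|V(z)|/\eta$, and the claim follows.
\end{proof}

\section{Proof of Proposition \ref{prop:edge}}\label{sec:edge}

\begin{convention*}
In this section $\eta:=N^{-1/2}\eta_0^{1/4}$ and $\theta:=1/(N\eta)$.
\end{convention*}

By \eqref{eta0},
\begin{equation}\label{scales}
N^{-2/3}\leq\eta\leq N^{-3\delta}\eta_0\,,\qquad \eta/\theta=\sqrt{\eta_0}\,,\qquad \theta\leq\sqrt{\eta_0}\,.
\end{equation}
For $|E|\leq3$ define
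\[
x(E):=\frac{\im s(E+\ii\eta)}\theta>0\,,\qquad Y(E):=\frac{x(E)}{1+x(E)^2}\,\re s(E+\ii\eta)\,.
\]

\begin{lemma}\label{lem:Y}
Simultaneously for all $|E|\leq3$, we have $Y(E)\prec\sqrt{\eta_0}$.
\end{lemma}

\begin{proof}
It suffices to consider a deterministic $E$. By \eqref{ims}, $\Gamma\asymp\theta^2x$. The operators $\cD_{ij}$ are real and $\im V=O(\eta)$, so the imaginary part of \eqref{quad} is
\begin{equation}\label{imquad}
2\theta x\re s=\dv(\im F)+O_\prec(\eta+\theta^2x)\,.
\end{equation}
Here $\im F$ is taken entrywise, and $\partial_{ij}^u\im F_{ij}\prec\theta x$ for fixed $u\geq0$, by \eqref{F}.

Fix $n\geq1$, and set $h:=(1+x^2)^{-1}$, $\zeta:=|Y|+\sqrt{\eta_0}$ and $W:=hY^{2n-1}$. Let $r\geq1$ be fixed. By \eqref{apriori} we have $\partial_{ij}^rs\prec\theta^2x$, and hence $\partial_{ij}^rx\prec\theta x$. Both $\psi(x)=1/(1+x^2)$ and $\psi(x)=x/(1+x^2)$ satisfy $x^k|\psi^{(k)}(x)|\lesssim\psi(x)$ for $x>0$ and fixed $k$. The chain rule therefore gives $\partial_{ij}^rh\prec\theta h$ and $\partial_{ij}^r(xh)\prec\theta xh$. Since $Y=xh\re s$ and $x^2h\leq1$, it follows that
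\[
\partial_{ij}^rY\prec\theta|Y|+\theta^2x^2h\leq\theta\zeta\,,\qquad \partial_{ij}^rW\prec\theta h\,\zeta^{2n-1}\,.
\]
Multiply \eqref{imquad} by $W$, take the expectation, and apply Lemma \ref{lem:ibp}. Using $1/N\leq\eta$, $h\leq1$ and $xh\leq1$, we get
\[
2\theta\,\E Y^{2n}\prec\E\big[(\eta+\theta^2x)h\,\zeta^{2n-1}\big]+N^{-D}\lesssim(\eta+\theta^2)\,\E\zeta^{2n-1}
\]
for large enough $D$. By \eqref{scales}, this gives $\E\zeta^{2n}\prec\sqrt{\eta_0}\,\E\zeta^{2n-1}$. H\"older's inequality yields $\E\zeta^{2n}\prec\eta_0^n$, and the claim follows from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:edge}]
We may assume that $\|H\|\leq5/2$. Then $x(3)\lesssim\eta/\theta=o(1)$. On the other hand, $x(\mu_N)\geq1$, because $\im g(\mu_N+\ii\eta)\geq1/(N\eta)$. Hence there is a random $E_*\in[\mu_N,3]$ with $x(E_*)=1$. At $E_*+\ii\eta$ we have $\im s=\theta$ and $\re s=2Y(E_*)$. By \eqref{scales} and Lemma \ref{lem:Y},
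\[
s(E_*+\ii\eta)\prec\sqrt{\eta_0}\,.
\]
For every $y\geq\eta$,
\[
|g'(E_*+\ii y)|\leq\frac1N\sum_\alpha\frac1{|\mu_\alpha-E_*-\ii\eta|^2}=\frac{\im g(E_*+\ii\eta)}\eta\leq\frac\theta\eta=\frac1{\sqrt{\eta_0}}\,.
\]
Integrating from $y=\eta$ to $y=t\eta_0$, and using $a'=O(1)$, we obtain $s(E_*+\ii t\eta_0)\prec\sqrt{\eta_0}$.

Let $w:=E_*/t+\ii\eta_0\in\wh\bS$. Then $\wh s(w)=s(tw)+O_\prec(\Sigma)\prec\sqrt{\eta_0}$. Proposition \ref{prop:local} now gives $|V(w)|\prec\eta_0+\sqrt{\eta_0|V(w)|}$, that is, $V(w)\prec\eta_0$. By \eqref{V}, the point $w$ lies within $O_\prec(\eta_0)$ of $L$ or of $L_-$. In either case $\wh\mu_N\leq\re w\leq L+O_\prec(\eta_0)$.
\end{proof}

\end{document}
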